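\documentclass[twocolumn,amsmath,amssymb,aps,pra,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ke}{k_{\mathrm{eff}}}

\begin{document}

\title{Multi-Frequency Jahn-Teller Systems in Circuit QED:\\
Sharp Limits of the Single-Mode Description}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study circuit QED simulators of Jahn-Teller doublets with any number $N$ of vibrational frequencies, and determine how far their ground-state response can depart from that of an effective single mode. The simulator is a qubit coupled through two Pauli operators to two chains of resonators. Its lowest spectral splitting measures the Ham reduction factors $p$ and $q$. For the linear $E\times\epsilon$ system we prove, at all couplings and frequencies, that $0\le p\le(1+4\ke^2)^{-1}\le q^2$ and $q\ge2^{-N}(1+p)$, where $\ke$ is the coupling of the privileged mode. The value $(1+4\ke^2)^{-1}$ is optimal for every $\ke$, and the constant $2^{-N}$ is optimal for every $N$. The privileged mode therefore always gives $p$ to within $1/5$, whereas each additional frequency can halve $q$. A measurement on the qubit alone bounds the number of frequencies from below, and cylindrically symmetric simulators with fewer than $2N$ resonators cannot reproduce all $N$-frequency systems, even approximately.
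\end{abstract}

\maketitle

\section{Introduction}

Analog quantum simulators are most useful where the approximations of conventional theory are least controlled. The Jahn-Teller (JT) effect, in which a degenerate electronic level couples to vibrations \cite{bersuker}, is such a case. A qubit ultrastrongly coupled to electromagnetic modes can have the Hamiltonian of a JT center, and this has led to proposals in cavity QED \cite{larson} and in circuit QED \cite{meaney,review}.

Real centers couple to several frequencies. Dereli, G\"ul, Forn-D\'iaz and M\"ustecapl{\i}o\u{g}lu \cite{dereli} mapped a two-frequency JT model onto a flux qubit and two coupled resonators. They used the privileged mode of O'Brien \cite{obrien} to separate effective single-frequency behavior from pure two-frequency behavior, and located the two regimes by perturbative arguments and by numerical spectra in a truncated Fock space. Later work on this circuit addressed synchronization and quantum correlations \cite{followups}. Both of its modes couple to the same Pauli operator, so it has no conical intersection. For the multi-frequency $E\times\epsilon$ system, which has one, the error of the privileged mode in the energy is known asymptotically at strong coupling \cite{manini}.

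The response of a JT ground doublet to weak fields is fixed by Ham's reduction factors \cite{ham}. The linear $E\times\epsilon$ system has two of them, $q$ for strain and $p$ for perturbations such as spin-orbit coupling. With one frequency they obey $2q=1+p$, and $q$ tends to $1/2$ at strong coupling. It has been known since the 1970s that with several frequencies this relation weakens to $2q\le1+p$, and that $q$ can fall below $1/2$ \cite{fletcher,halperin,gauthier}. The same Hamiltonian has since been studied by renormalization methods as a spin in two competing baths \cite{castroneto}, and the ordering of the $E\times\epsilon$ levels has been examined recently \cite{iwahara}. We know of no earlier determination of the range of $p$ and $q$. That range is what decides which observations require more than one frequency.

Here we extend the simulator of Ref.~\cite{dereli} to any number of frequencies and to both coupling operators, and replace its estimates of the single-mode regime by sharp inequalities for the ground doublet. Consider a linear $E\times\epsilon$ system with $N$ frequencies and dimensionless couplings $k_i$, and let $\ke^2=\sum_ik_i^2$. We prove that
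\begin{gather}
0\le p\le\frac{1}{1+4\ke^2}\le q^2, \label{main1}\\
\frac{1+p}{2^N}\le q\le\frac{1+p}{2}. \label{main2}
\end{gather}
The last inequality is the known one, and the others are new to our knowledge. We also prove optimality. At fixed $\ke$, the supremum of $p$ and the infimum of $q^2$ both equal $(1+4\ke^2)^{-1}$. At fixed $N$, the infimum of $q$ is $2^{-N}$. The closure of the set of all pairs $(p,q)$ is exactly the region $\sqrt p\le q\le(1+p)/2$, $0\le p\le1$.

Section~\ref{sec:model} introduces the model and its circuit form. The inequalities are derived in Sec.~\ref{sec:bounds}. Section~\ref{sec:implem} describes the circuit elements and the measurement. Optimality and the consequences for simulation are given in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} concludes.

\section{Multi-Frequency JT Systems in Circuit QED}\label{sec:model}

An electronic doublet coupled linearly to two families of modes is described by ($\hbar=1$)
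\begin{equation}\label{H}
H=H_{ph}-\sigma_xX-\sigma_zZ,
\end{equation}
where
\begin{align}
H_{ph}&=\sum_{i=1}^{N_x}\omega_{xi}a_i^\dag a_i+\sum_{i=1}^{N_z}\omega_{zi}b_i^\dag b_i,\\
X&=\sum_i\omega_{xi}k_{xi}(a_i+a_i^\dag),\\
Z&=\sum_i\omega_{zi}k_{zi}(b_i+b_i^\dag).
\end{align}
All frequencies and couplings are positive. Modes of equal frequency within a family can be rotated into one coupled mode and uncoupled spectators, so we take the frequencies of each family to be distinct.

Equation~(\ref{H}) is the multi-mode $E\times(\beta_1+\beta_2)$ model. When both families have the same $N$ frequencies $\omega_i$ and couplings $k_i$, it is the $N$-frequency $E\times\epsilon$ model. The JT Hamiltonian of Ref.~\cite{dereli} is the case $N_x=2$, $N_z=0$, with a qubit term $\Omega\sigma_z/2$ added. We treat that term as the probe.

Let $R_x=(-1)^{\sum a_i^\dag a_i}$ and $R_z=(-1)^{\sum b_i^\dag b_i}$ be the parities of the two families. The operators
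\begin{equation}
S_x=\sigma_xR_z,\quad S_y=\sigma_yR_xR_z,\quad S_z=\sigma_zR_x
\end{equation}
obey the Pauli algebra and commute with $H$, $R_x$ and $R_z$. The sectors $S_z=\pm1$ are therefore isospectral, and in the sector $S_z=1$ the spin can be eliminated \cite{fulton},
\begin{equation}\label{reduced}
H=H_{ph}-X-R_xZ .
\end{equation}

The ground level is a doublet, by a standard positivity argument. Represent the $a$ modes by occupation numbers and the $b$ modes by coordinates. At fixed occupations, $H_{ph}-R_xZ$ describes displaced oscillators and has a strictly positive heat kernel. The operator $X$ has nonnegative elements that connect all occupations. The Dyson series in $X$ then shows that $e^{-tH}$ improves positivity. Since the spectrum is discrete, Eq.~(\ref{reduced}) has a unique, strictly positive ground state $\psi_+$ \cite{reed}. The doublet is spanned by $\psi_+$ and $\psi_-=S_x\psi_+$. We denote its energy by $E_0$ and its projector by $\Pi$.

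An operator that commutes with all $S_\mu$ acts on the doublet as a number. We define
\begin{equation}\label{ham}
q_x=\langle R_z\rangle,\quad q_z=\langle R_x\rangle,\quad p=\langle R_xR_z\rangle,
\end{equation}
in any normalized ground state. These are the Ham factors, because
\begin{equation}\label{proj}
\Pi\sigma_{x,z}\Pi=q_{x,z}S_{x,z}\Pi,\qquad \Pi\sigma_y\Pi=pS_y\Pi .
\end{equation}
Positivity of $\psi_+$ gives $q_x>0$, and exchanging the two families gives $q_z>0$. In the $E\times\epsilon$ model $q_x=q_z\equiv q$.

To obtain the circuit we use the known chain transformation of a set of oscillators \cite{chain}. For one family put $x_i=(a_i+a_i^\dag)/\sqrt{2\omega_i}$, so that $X=\sum_iv_ix_i$ with $v_i=\sqrt2\,\omega_i^{3/2}k_i$. The $N$ vectors with components $\omega_i^{2n}v_i$, $0\le n<N$, are linearly independent. Orthonormalizing them in order gives the rows of an orthogonal matrix $A$. With suitable signs of the rows, $K=A\,\mathrm{diag}(\omega_i^2)A^T$ is tridiagonal, with
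\begin{equation}
K_{jj}=\Omega_j^2,\qquad K_{j,j+1}=-J_j<0 .
\end{equation}
In the coordinates $Q_j=\sum_iA_{ji}x_i$ we have $X=\lambda Q_1$, where $\lambda=|v|$. Each family thus becomes a chain of resonators with the qubit at one end.

For the $E\times\epsilon$ model the two chains are identical. Grouping their coordinates into planar vectors $\bm Q_j=(Q_{jz},Q_{jx})$, we obtain, up to a constant,
\begin{align}\label{chain}
H={}&\frac12\sum_{j=1}^N\left(\bm P_j^2+\Omega_j^2\bm Q_j^2\right)-\sum_{j=1}^{N-1}J_j\,\bm Q_j\cdot\bm Q_{j+1}\nonumber\\
&-\lambda\,(Q_{1z}\sigma_z+Q_{1x}\sigma_x).
\end{align}
The transformation is exact, and the counter-rotating terms between resonators are retained.

\section{Limits of the Effective Single-Mode Description}\label{sec:bounds}

The privileged mode approximation \cite{obrien,dereli} replaces a family of modes by one mode with
\begin{equation}
\ke^2=\sum_ik_i^2,\qquad \omega_{\mathrm{eff}}=\frac{1}{\ke^2}\sum_i\omega_ik_i^2 .
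\end{equation}
The Ham factors that it predicts depend on $\ke$ alone. If only $\sigma_x$ is coupled, the prediction is exact. The ground states are then coherent states, with $q_x=1$ and $q_z=p=e^{-2\ke^2}$ for any frequencies. The Ham factors of the circuit of Ref.~\cite{dereli} therefore contain no multi-frequency effect. Such effects need both chains.

With both chains, the product $(1-R_x)(1-R_z)$ is a nonnegative operator, so
\begin{equation}\label{upper}
1+p-q_x-q_z=\langle(1-R_x)(1-R_z)\rangle\ge0 .
\end{equation}
This is the known upper bound in Eq.~(\ref{main2}). The other bounds take three steps.

\emph{A monotone correlation function.} For the general model~(\ref{H}) define the real function
\begin{equation}
D(\tau)=\langle\psi_+|R_x\,e^{-\tau(H-E_0)}R_z|\psi_+\rangle,\quad\tau\ge0 .
\end{equation}
It satisfies $D(0)=p$ and $D(\infty)=q_xq_z$. We show that $D$ is nondecreasing, so that
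\begin{equation}\label{mono}
p\le D(\tau)\le q_xq_z .
\end{equation}
The proof combines the folding method of Messager and Miracle-Sol\'e \cite{mms} with Ginibre's duplicate variables \cite{ginibre}, in the two-spin basis used for the quantum XY model in Ref.~\cite{blu}. The upper bound in Eq.~(\ref{mono}) is a bosonic counterpart of the XY inequality of Refs.~\cite{gallavotti,blu}.

Take $0\le\tau_1<\tau_2$, and put $s=(\tau_1+\tau_2)/2$ and $\delta=(\tau_2-\tau_1)/2\le s$. Let $|\pm\rangle$ be the eigenstates of $\sigma_z$ and let $0$ denote the phonon vacuum. For $t=\pm\delta$ and $T>s$ define
\begin{equation}
G(t)=\langle+,0|e^{-(T-t)H}\sigma_ze^{-(t+s)H}\sigma_xe^{-(T-s)H}|-,0\rangle .
\end{equation}
We have $\Pi|\pm,0\rangle=\zeta\psi_\pm$ with $\zeta>0$, and also $\sigma_x\psi_-=R_z\psi_+$ and $\sigma_z\psi_+=R_x\psi_+$. Hence $e^{2TE_0}G(t)\to\zeta^2D(t+s)$ as $T\to\infty$. It suffices to show that $G(\delta)\ge G(-\delta)$.

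By the Feynman-Kac formula, $X$ and $Z$ may be replaced in $G$ by independent centered Gaussian processes on $[-T,T]$, with covariances $\Gamma_x(t-t')$ and $\Gamma_z(t-t')$, where
\begin{equation}
\Gamma_\mu(t)=\sum_i\omega_{\mu i}^2k_{\mu i}^2\,e^{-\omega_{\mu i}|t|}.
\end{equation}
The spin then evolves with the time-ordered exponential of $X(t)\sigma_x+Z(t)\sigma_z$.

Insert a complete set of spin states at time zero and transpose the evolution over negative times. Since $\sigma_x$ and $\sigma_z$ are symmetric matrices, that part becomes the evolution of a second spin $\sigma'$ over $[0,T]$, driven by $X(-t)$ and $Z(-t)$. For $t\ge0$ set
\begin{equation}
X_\pm(t)=\frac{X(-t)\pm X(t)}2,\quad Z_\pm(t)=\frac{Z(t)\pm Z(-t)}2 .
\end{equation}
The generator for the two spins is
\begin{align}
W(t)={}&X_+(\sigma_x+\sigma_x')+X_-(\sigma_x'-\sigma_x)\nonumber\\
&+Z_+(\sigma_z+\sigma_z')+Z_-(\sigma_z-\sigma_z').
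\end{align}
The four processes are independent. Their covariances are $[\Gamma_\mu(t-t')\pm\Gamma_\mu(t+t')]/2$, and these are nonnegative because $\Gamma_\mu$ decreases with $|t|$.

In the basis
\begin{equation}
e_{1,3}=\frac{|{+}{+}\rangle\pm|{-}{-}\rangle}{\sqrt2},\quad
e_{2,4}=\frac{|{+}{-}\rangle\pm|{-}{+}\rangle}{\sqrt2},
\end{equation}
the four spin operators in $W$ exchange, in the order written, $e_1\leftrightarrow e_2$, $e_3\leftrightarrow e_4$, $e_1\leftrightarrow e_3$ and $e_2\leftrightarrow e_4$. Each does so with coefficient $+2$ and annihilates the other two vectors. The operator $\sigma_x'$ is half the sum of the first two, so it also has nonnegative elements. Folding gives
\begin{align}
&G(\delta)-G(-\delta)\nonumber\\
&\quad=\mathbb E\,\langle e_2+e_4|\,\mathcal T\big[\sigma_x'(s)\,(\sigma_z-\sigma_z')(\delta)\,e^{\int_0^TW}\big]|e_1\rangle ,
\end{align}
where the arguments $s$ and $\delta$ give the positions in the time ordering $\mathcal T$.

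Now expand the exponential. The series converges absolutely in expectation, since the processes are Gaussian. Every spin matrix element is nonnegative, and by Wick's theorem so is every Gaussian moment. This proves that $D$ is nondecreasing.

\emph{The bound in terms of $\ke$.} For the rest of this section we consider the $E\times\epsilon$ model. It conserves the angular momentum
\begin{equation}
M=\frac{\sigma_y}{2}+\sum_i\ell_i,\qquad \ell_i=\ii\,(a_i^\dag b_i-b_i^\dag a_i).
\end{equation}
Let $|{\uparrow}\rangle,|{\downarrow}\rangle=(|+\rangle\pm\ii|-\rangle)/\sqrt2$ be the eigenstates of $\sigma_y$. The normalized ground state $\psi\propto\Pi|{\uparrow},0\rangle$ has $M=1/2$ and $S_y=1$, so $\langle\sigma_y\rangle=p$.

Commuting $H$ with the annihilation operators gives
\begin{align}
a_i\psi&=\omega_ik_i\,(H-E_0+\omega_i)^{-1}\sigma_x\psi,\nonumber\\
b_i\psi&=\omega_ik_i\,(H-E_0+\omega_i)^{-1}\sigma_z\psi .
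\end{align}
Because $S_xS_z=-\ii S_y$, we have
\begin{equation}
\langle\psi|\sigma_xe^{-\tau(H-E_0)}\sigma_z|\psi\rangle=-\ii D(\tau).
\end{equation}
Writing the squared resolvent as a Laplace integral, we find $\langle\ell_i\rangle=2k_i^2\bar D_i$, where
\begin{equation}
\bar D_i=\int_0^\infty\omega_i^2\,\tau\,e^{-\omega_i\tau}D(\tau)\,d\tau .
\end{equation}
The condition $M=1/2$ becomes the exact sum rule
\begin{equation}\label{sumrule}
1-p=4\sum_ik_i^2\bar D_i .
\end{equation}

Each $\bar D_i$ is an average of $D$ with a probability weight. By Eq.~(\ref{mono}) it lies between $p$ and $q^2$, whatever the frequency. Therefore
\begin{equation}\label{sandwich}
4\ke^2\,p\le1-p\le4\ke^2\,q^2 .
\end{equation}
The left inequality gives $p\le(1+4\ke^2)^{-1}$. The right one, together with $p\le q^2$, gives $1\le(1+4\ke^2)q^2$. This proves Eq.~(\ref{main1}) except for $p\ge0$, which comes from the next step.

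\emph{The bound in terms of $N$.} Here the chain geometry of Eq.~(\ref{chain}) is essential. We describe the chain by integer heights, as in the duality between planar rotors and height models \cite{heights}. We then show that each of the $N$ heights is nonnegative with probability at least $1/2$, and that these events reinforce one another.

Write $\bm Q_j=r_j(\cos\varphi_j,\sin\varphi_j)$. The last term of Eq.~(\ref{chain}) becomes
\begin{equation}
-\lambda r_1\left(e^{\ii\varphi_1}|{\downarrow}\rangle\langle{\uparrow}|+e^{-\ii\varphi_1}|{\uparrow}\rangle\langle{\downarrow}|\right).
\end{equation}
Expand a state with $M=1/2$ in the functions $e^{\ii\sum_jm_j\varphi_j}$. Put $h_0=0$ for spin $\uparrow$ and $h_0=-1$ for spin $\downarrow$, and let $h_j=h_{j-1}+m_j$. The condition $M=1/2$ is $h_N=0$. The state is then a function $\psi(r,h)$ of the radii and of $h=(h_0,\dots,h_{N-1})\in\mathbb Z^N$, which vanishes unless $h_0\in\{-1,0\}$.

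The parity $R_x$ reverses all $m_j$. It sends $h$ to $-h$ in the $\uparrow$ component and takes the $\downarrow$ component out of the sector. For real $\psi(r,h)$ this gives
\begin{equation}\label{overlap}
\langle\psi|R_x|\psi\rangle=\int\prod_jr_j\,dr_j\sum_h\psi(r,h)\,\psi(r,-h).
\end{equation}

Split Eq.~(\ref{chain}) into its kinetic energy $H_{kin}$ and its potential $U$. We use the expansion $e^{x\cos\varphi}=\sum_nI_n(x)e^{\ii n\varphi}$ in modified Bessel functions. For a time step $\theta>0$, the operator $e^{-\theta H_{kin}}$ is diagonal in $h$, with radial kernel
\begin{equation}\label{kin}
\prod_{j=1}^N\frac1\theta\,e^{-(r_j^2+r_j'^2)/2\theta}\,I_{h_j-h_{j-1}}\!\left(\frac{r_jr_j'}\theta\right).
\end{equation}
The operator $e^{-\theta U}$ is diagonal in $r$. Apart from a positive function of $r$, it acts as follows.
\begin{itemize}
\item For $1\le j<N$ it convolves in $h_j$ with the sequence $I_n(\theta J_jr_jr_{j+1})$.
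\item It convolves in $h_0$ with the sequence equal to $\cosh(\theta\lambda r_1)$ at $0$, to $\sinh(\theta\lambda r_1)$ at $\pm1$, and to zero elsewhere. It then multiplies by the indicator of $h_0\in\{-1,0\}$.
\end{itemize}

All these sequences are even, summable and log-concave, with no internal zeros. For $I_n(x)$, log-concavity holds because the sequence is the convolution of the log-concave sequence $(x/2)^n/n!$ with its mirror image. Write $\wedge$ and $\vee$ for the componentwise minimum and maximum. Any such sequence $c$ satisfies
\begin{equation}\label{lc}
c(x-u)\,c(y-v)\le c(x\wedge y-u\wedge v)\,c(x\vee y-u\vee v),
\end{equation}
since the arguments on the right have the same sum as those on the left and lie between them.

We need the four functions theorem of Ahlswede and Daykin \cite{ad}, which contains the FKG and Holley inequalities \cite{fkg}. Suppose that nonnegative functions on $\mathbb Z^n$ satisfy $f_1(h)f_2(h')\le f_3(h\wedge h')f_4(h\vee h')$ for all $h,h'$. Then for all sets $B$ and $B'$,
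\begin{equation}\label{four}
f_1(B)\,f_2(B')\le f_3(B\wedge B')\,f_4(B\vee B').
\end{equation}
Here $f(B)=\sum_{h\in B}f(h)$, and $B\wedge B'$ and $B\vee B'$ are the sets of pairwise minima and maxima. The theorem is stated for finite distributive lattices, and extends to $\mathbb Z^n$ by exhaustion with boxes.

Write $f\preceq g$ if $f(h)g(h')\le f(h\wedge h')g(h\vee h')$ for all $h,h'$. Introduce the two reflections
\begin{equation}
f^\sharp(h)=f(-h),\qquad f^\flat(h)=f(-\bm1-h),
\end{equation}
where $\bm 1=(1,\dots,1)$. Let $\mathcal C$ be the class of bounded nonnegative functions on $\mathbb Z^N$ with
\begin{equation}\label{class}
f\preceq f,\qquad f\preceq f^\sharp,\qquad f^\flat\preceq f .
\end{equation}
This class has three properties.

(i) It is closed under products, because the defining inequalities multiply.

(ii) It is closed under convolution in one coordinate with any of the sequences $c$ above. Indeed, fix $h$ and $h'$, and apply Eq.~(\ref{four}) on $\mathbb Z$ to the summation variable of the convolution. Its hypothesis follows from $f\preceq g$ and Eq.~(\ref{lc}), and its conclusion is $c*f\preceq c*g$. Convolution with an even sequence commutes with both reflections.

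(iii) It contains the indicator of the point $h=0$ and all the multipliers above. For the point this is immediate. For $c(h_j-h_{j-1})$ with $j<N$ it is Eq.~(\ref{lc}), as both reflections leave the function unchanged. For $c(h_{N-1})$ the only nontrivial condition is $c(u+1)c(v)\le c(v+1)c(u)$ for $u>v$, which is log-concavity. The indicator of $h_0\in\{-1,0\}$ is unchanged by $\flat$ and is sent by $\sharp$ to the indicator of $h_0\in\{0,1\}$, so Eq.~(\ref{class}) holds with equality.

Now take summable $f,g\in\mathcal C$ supported on $h_0\in\{-1,0\}$, and put $F=fg\in\mathcal C$. Let $B_j=\{h:h_j\ge0\}$, with complement $B_j^c$. We use each relation in Eq.~(\ref{class}) once.

First, apply $g\preceq g^\sharp$ to the pair $(h,-h)$, where $h$ has nonnegative components. This gives $g(h)^2\le g(-h)^2$, and therefore
\begin{equation}\label{step1}
\sum_hf(h)g(-h)\ge F(B_0\cap\dots\cap B_{N-1}).
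\end{equation}
Second, $F^\flat\preceq F$ and Eq.~(\ref{four}) give $F^\flat(B_j)F(B_j^c)\le F^\flat(B_j^c)F(B_j)$. The reflection $\flat$ exchanges $B_j$ and $B_j^c$, so
\begin{equation}\label{step2}
F(B_j)\ge F(B_j^c).
\end{equation}
Third, $F\preceq F$ and Eq.~(\ref{four}) give $F(B)F(B')\le F(\mathbb Z^N)F(B\cap B')$ for increasing sets $B$ and $B'$. By Eq.~(\ref{step2}), each of $B_1,\dots,B_{N-1}$ carries at least half the total weight. Inserting them one at a time in Eq.~(\ref{step1}), we obtain
\begin{equation}\label{step3}
\sum_hf(h)g(-h)\ge2^{1-N}\sum_{h:\,h_0=0}f(h)g(h).
\end{equation}

To transfer this to the ground state, start from $\chi=|{\uparrow}\rangle\exp(-\gamma\sum_jr_j^2/2)$ with $0<\gamma\le\min_i\omega_i$. This state is supported on $h=0$. By (i)--(iii), the state
\begin{equation}
\chi'=\big(e^{-\theta U}e^{-\theta H_{kin}}\big)^n\chi
\end{equation}
is, at each $r$, an integral of summable members of $\mathcal C$ over the intermediate radii, with a positive weight. Equation~(\ref{step3}) and the case $j=0$ of Eq.~(\ref{step2}) are bilinear in $f$ and $g$, so they survive these integrations. With Eq.~(\ref{overlap}) they give
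\begin{equation}\label{forms}
\langle\chi'|R_x|\chi'\rangle\ge2^{1-N}\|\chi'_\uparrow\|^2,\qquad\|\chi'_\uparrow\|\ge\|\chi'_\downarrow\| .
\end{equation}
These inequalities are preserved under limits in norm. By the Trotter formula they hold for $e^{-t(H-E_0)}\chi$, and as $t\to\infty$ they hold for $\Pi\chi$.

It remains to check that $\Pi\chi\ne0$. In the normal modes, $\chi$ is a product of Gaussians. The factor for mode $a_i$ is proportional to $\exp(\xi_ia_i^{\dag2}/2)|0\rangle$ with $\xi_i=(\omega_i-\gamma)/(\omega_i+\gamma)\ge0$. The $S_z=1$ component of $\chi$ is thus nonnegative in the representation in which $\psi_+$ is strictly positive, and the two overlap.

The normalized state $\Pi\chi$ has $S_y=1$, so its $\uparrow$ component has weight $(1+p)/2$. Equation~(\ref{forms}) now reads $q\ge2^{-N}(1+p)$ and $p\ge0$. This completes the proof of Eqs.~(\ref{main1}) and (\ref{main2}). For $N=1$ the two sides of Eq.~(\ref{main2}) coincide and give Ham's relation.

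\section{Experimental Implementation}\label{sec:implem}

Each chain in Eq.~(\ref{chain}) can be built as a ladder of grounded $LC$ resonators, with elements $L_j$ and $C_j$, joined by inductors $L_{cj}$. Since $J_j>0$, the lowest eigenvector $u$ of $K$ has positive components. Its eigenvalue is $\omega_{\min}^2$, and its normalization sets the impedance scale. Choose
\begin{equation}
C_j=u_j^2,\quad\frac1{L_j}=\omega_{\min}^2C_j,\quad\frac1{L_{cj}}=J_ju_ju_{j+1},
\end{equation}
and let $Q_j=\sqrt{C_j}\,\Phi_j$, where $\Phi_j$ is the node flux. The inductive energy then has off-diagonal coefficients $-J_j$. Its diagonal coefficients are
\begin{equation}
\omega_{\min}^2+\frac{J_{j-1}u_{j-1}+J_ju_{j+1}}{u_j}=\Omega_j^2,
\end{equation}
with $J_0=J_N=0$. Any set of frequencies is thus realized with positive elements and with resonators of one common bare frequency. This extends the degenerate pair of resonators used in Ref.~\cite{dereli}.

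The qubit must couple to the two chains through orthogonal Pauli operators. Simultaneous inductive and capacitive coupling has been proposed for this purpose \cite{baksic}. We assume the two-level approximation and do not analyze corrections from higher levels of a particular device.

By Eq.~(\ref{proj}), a bias $\Omega\sigma_z/2$ splits the lowest doublet by $q|\Omega|+O(\Omega^2)$. A bias along $\sigma_y$ measures $p$ in the same way.

An upper bound on $q$ needs no extrapolation to small bias. Using $\psi_\pm$ as trial states shows that the biased ground energy is at most $E_0-q|\Omega|/2$. That energy is also at least $E_0+\Omega\langle\sigma_z\rangle_\Omega/2$, where the average is in the biased ground state. Hence for every $\Omega\ne0$,
\begin{equation}\label{pol}
|\langle\sigma_z\rangle_\Omega|\ge q\ge\max\big\{2^{-N},\,(1+4\ke^2)^{-1/2}\big\}.
\end{equation}

\section{Results}\label{sec:results}

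We first show that the bounds are optimal. The extremal systems have widely separated frequencies. For such systems the Ham factors multiply, which is a rigorous form of the familiar elimination of fast modes before slow ones.

Let $H^{(1)}$ and $H^{(2)}$ be two models of the form~(\ref{H}) with independent modes. Couple both sets of modes to one spin through $H_\eta=H^{(1)}+\eta V$, where
\begin{equation}
V=H_{ph}^{(2)}-\frac{\sigma_xX^{(2)}}{q_x^{(1)}}-\frac{\sigma_zZ^{(2)}}{q_z^{(1)}} .
\end{equation}
This is again of the form~(\ref{H}). The added modes have frequencies $\eta\omega^{(2)}$ and couplings $k^{(2)}/q^{(1)}$. We claim that as $\eta\to0$,
\begin{equation}\label{product}
q_{x,z}\to q_{x,z}^{(1)}\,q_{x,z}^{(2)},\qquad p\to p^{(1)}p^{(2)} .
\end{equation}

Let $\Pi_1$ project on the ground doublet of $H^{(1)}$, and let $g>0$ be the gap above it. By Eq.~(\ref{proj}), the compression of $V$ to the range of $\Pi_1$ is a copy of $H^{(2)}$, with $S^{(1)}$ as its spin. The variational principle gives, for a normalized ground state $\psi_\eta$ of $H_\eta$,
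\begin{equation}
g\,\|(1-\Pi_1)\psi_\eta\|^2+\eta\,\langle\psi_\eta|V|\psi_\eta\rangle\le\eta E_0^{(2)} .
\end{equation}
Since $V\ge H_{ph}^{(2)}/2-\mathrm{const}$, it follows that $(1-\Pi_1)\psi_\eta\to0$ and that $\langle H_{ph}^{(2)}\rangle$ stays bounded. Every sequence $\eta\to0$ therefore has a subsequence along which $\psi_\eta$ converges in norm to a vector in the range of $\Pi_1$. The quadratic form of $V$ is lower semicontinuous, so the limit has $\langle V\rangle\le E_0^{(2)}$ and is a ground state of the copy of $H^{(2)}$. Each parity is the product of the parities of the two sets of modes, and those of the first set act as numbers on the range of $\Pi_1$. Equation~(\ref{ham}) then gives Eq.~(\ref{product}).

We apply this to single-frequency $E\times\epsilon$ systems, which have $q=(1+p)/2$. Their factor $p$ is continuous in $k$, because the ground state of Eq.~(\ref{reduced}) is simple and isolated. It equals $1$ at $k=0$ and tends to $0$ as $k\to\infty$ by Eq.~(\ref{main1}). Iterating Eq.~(\ref{product}), we find $N$-frequency systems arbitrarily close to
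\begin{equation}\label{family}
p=\prod_{i=1}^Np_i,\qquad q=\prod_{i=1}^N\frac{1+p_i}2,
\end{equation}
for any $p_1,\dots,p_N\in[0,1]$.

Taking all $p_i=0$ shows that the infimum of $q$ over $N$-frequency systems is exactly $2^{-N}$. This limit is approached with every mode strongly coupled.

Next, deform $(p_1,\dots,p_N)$ at fixed product from $(p,1,\dots,1)$ to $(p^{1/N},\dots,p^{1/N})$. Equation~(\ref{family}) then covers the interval
\begin{equation}\label{interval}
\left(\frac{1+p^{1/N}}2\right)^N\le q\le\frac{1+p}2 .
\end{equation}
Its left end tends to $\sqrt p$ as $N\to\infty$. Together with Eqs.~(\ref{main1}) and (\ref{main2}), this shows that the closure of the set of all pairs $(p,q)$ is exactly
\begin{equation}\label{region}
0\le p\le1,\qquad\sqrt p\le q\le\frac{1+p}2 .
\end{equation}

For optimality at fixed $\ke$, add $N$ modes of equal coupling $\kappa=\ke/\sqrt N$ one at a time, each much slower than the last. Let $p_{(n)}$ and $q_{(n)}$ be the limiting factors after $n$ steps. The next mode acts as a single-frequency system of coupling $k=q_{(n)}\kappa$. By Eq.~(\ref{sandwich}), that system has $p=1-4k^2+O(k^4)$ and $q=1-2k^2+O(k^4)$. Equation~(\ref{product}) gives
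\begin{align}
q_{(n+1)}^{-2}&=q_{(n)}^{-2}+4\kappa^2+O(\kappa^4),\\
p_{(n+1)}/q_{(n+1)}^2&=\big[1+O(\kappa^4)\big]\,p_{(n)}/q_{(n)}^2 .
\end{align}
After $N$ steps both $p$ and $q^2$ equal $(1+4\ke^2)^{-1}+O(1/N)$, so the two middle inequalities of Eq.~(\ref{main1}) are optimal for every $\ke$. This recursion has the form of the one-loop flow of Ref.~\cite{castroneto}. Equation~(\ref{main1}) shows that its solution is a rigorous bound at all couplings.

We can now separate single-frequency from multi-frequency effects. The factor $p$ is always close to its privileged-mode value $p_{\mathrm{eff}}$:
\begin{equation}\label{perror}
|p-p_{\mathrm{eff}}|\le\min\left\{\frac15,\;16\ke^6,\;\frac1{1+4\ke^2}\right\}.
\end{equation}
To see this, note that $p$ and $p_{\mathrm{eff}}$ both lie in $[0,(1+4\ke^2)^{-1}]$, which settles the case $\ke\ge1$. By Eqs.~(\ref{main2}) and (\ref{sandwich}), both also obey $1-p\le\ke^2(1+p)^2$. For $\ke<1$ they are therefore at least $1-y$, where $y\in(0,1)$ solves $y=\ke^2(2-y)^2$. The remaining interval has length $y^3/(4+y^2)$. Since $y\le\min\{1,4\ke^2\}$, Eq.~(\ref{perror}) follows.

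The factor $q$ behaves differently. Any single mode gives $q\ge1/2$, whatever its parameters, while the true value can approach $2^{-N}$ at large $\ke$. Strong coupling alone thus does not justify the privileged mode. By Eq.~(\ref{main1}), values $q<1/2$ occur only for $\ke^2>3/4$, and this threshold is sharp.

The same bound limits every smaller simulator. Suppose a qubit is coupled, as in Eq.~(\ref{H}), to two identical linear networks of $n$ resonators each, with any topology and any coupling strengths. The system has at most $n$ frequencies, so $q\ge2^{-n}$. For $n<N$ it overestimates $q$ of some $N$-frequency targets by a factor arbitrarily close to $2^{N-n}$, or more. The $2N$ resonators of Eq.~(\ref{chain}) are therefore necessary in this class of simulators. Conversely, by Eq.~(\ref{pol}), a ground-state polarization below $2^{-n}$ at any nonzero bias certifies that an $E\times\epsilon$ system has more than $n$ frequencies.

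For two frequencies the infimum of $q$ is $1/4$, which our construction approaches at a large frequency ratio. At moderate ratios and weak coupling, the departure from Ham's relation follows from Eq.~(\ref{upper}) by elementary perturbation theory. The second-order amplitude of $a_i^\dag b_j^\dag|0\rangle$ in the ground state of Eq.~(\ref{reduced}) is $k_ik_j(\omega_i-\omega_j)/(\omega_i+\omega_j)$. Hence
\begin{equation}
1+p-2q=8k_1^2k_2^2\left(\frac{\omega_1-\omega_2}{\omega_1+\omega_2}\right)^2+O(\ke^6).
\end{equation}
For the ratios $2:1$ and $3:1$ considered in Ref.~\cite{dereli}, the leading term is $8k_1^2k_2^2/9$ and $2k_1^2k_2^2$, respectively. It vanishes for degenerate frequencies, so it is a pure two-frequency signal that can be read from the lowest splitting of the qubit.

\section{Conclusion}\label{sec:conclusion}

A qubit and two resonator chains simulate any linear $E\times(\beta_1+\beta_2)$ or $E\times\epsilon$ system exactly. For the $E\times\epsilon$ ground doublet we have found sharp limits on the single-mode description, valid at every coupling. The factor $p$ is essentially a single-frequency quantity. The factor $q$ has infimum $2^{-N}$ at a given number of frequencies, and infimum $(1+4\ke^2)^{-1/2}$ at a given privileged-mode coupling. Ham's relation is replaced by the exact region~(\ref{region}), and the resonator count of the simulator is optimal among cylindrically symmetric linear networks.

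These results concern linear coupling and the ground doublet, and they do not describe the full emission spectrum. For finite $N\ge2$ we have not determined the whole attainable region of $(p,q)$. Equation~(\ref{interval}) suggests that its lower boundary is $2q^{1/N}=1+p^{1/N}$, but we have not proved this. It is also open whether similar frequency-counting bounds hold for orbital triplets such as C$_{60}^-$, where the planar height representation is not available.

\end{document}
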